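# Elliptic curves over $\mathbb Q$ and exceptional 2-adic images, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rouse and Zureick-Brown showed that the modular curves of 2-power level with finitely many rational points account for only eight non-CM $j$-invariants. We give a proof that needs no computer. Leading coefficients of $q$-expansions replace the enumeration of subgroups, and the resulting equations are solved by short descents, most of which end at Fermat's quartics.

## 1. Introduction

Let $E/\mathbb Q$ be an elliptic curve without complex multiplication. By Serre [Ser72], its 2-adic image of Galois is open in $\mathrm{GL}_2(\mathbb Z_2)$. Mazur's Program B [Maz77] asks which images occur, or equivalently for the rational points on the modular curves $X_H$.

Rouse and Zureick-Brown [RZB15] settled the 2-adic case with a large computation. They listed 727 conjugacy classes of subgroups, found some 345 models, and determined the rational points on curves of genus up to 7. Their hardest curve required elliptic Chabauty over a quartic field.

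Later work has widened the scope of these computations. Sutherland and Zywina [SZ17] classified the curves of prime power level with infinitely many points. The $\ell$-adic classification [RSZB22] takes the case $\ell=2$ from [RZB15]. Mayle and Rouse [MR26] treat many modular curves by computing maps to elliptic curves of rank zero, and [DHNS26] gives geometric reasons for the existence of the known exceptional points. We know of no earlier proof of the following theorem that avoids machine computation.

### Main theorem

**Theorem 1.1** ([RZB15, Theorem 1.1]). *Let $E/\mathbb Q$ be an elliptic curve whose 2-adic image lies in a subgroup $H\subseteq\mathrm{GL}_2(\mathbb Z_2)$. Then $X_H(\mathbb Q)$ is infinite, or $E$ has complex multiplication, or $j(E)$ is in Table 1.*

| $j$-invariants | Subsection |
|---|---|
| $2^{11},\quad 2^4\cdot17^3,\quad 4097^3/2^4,\quad 257^3/2^8$ | 7.2 |
| $-857985^3/62^8,\quad 919425^3/496^4$ | 7.5 |
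| $-3\cdot18249920^3/17^{16},\quad -7\cdot1723187806080^3/79^{16}$ | 5.2 |

*Table 1. The exceptional $j$-invariants and where they arise.*

**Remark 1.2** (Scope). We use no result of [RZB15] and no table of congruence subgroups. That paper also computes generators for the exceptional images and counts the 1208 possible images. We do not reprove those further statements.

**Remark 1.3** (Related work). Climbing through double covers with twists by $\pm1,\pm2$ is the plan of [RZB15]. The modular description of Fermat curves is classical [Roh77], as is the idea of recognizing a noncongruence function by a non-cyclotomic coefficient. The curve in Subsection 5.2, and its derivation, go back to Heegner [Hee52]. Its points were determined by elliptic Chabauty in [Bar10] and [RZB15]. Lemma 4.6 is a small instance of that method [FW99, Bru03], and Lemma 4.8 adapts Cohn's argument for square Fibonacci numbers [Coh64].

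*Proof of Theorem 1.1.* Suppose that $E$ has no CM, and let $G$ be generated by its 2-adic image and $-I$. Since $X_G$ covers $X_H$, we may assume **throughout the paper that $X_G(\mathbb Q)$ is finite**. The argument has four steps.

1. (Section 2.) We give a test that restricts the double covers lying under $X_G$.
2. (Section 4.) We solve the few Diophantine equations that will survive the test.
3. (Sections 3 and 5.) If $E$ has no rational point of order 2, we obtain the last row of Table 1.
4. (Sections 6 and 7.) If it has one, we obtain the first two rows. ∎

## 2. The modular curve $X_G$

### 2.1. Cyclotomic squares

Put $K=\mathbb Q(\mu_{2^\infty})\subset\mathbb C$ and $\epsilon=1+\sqrt2$. For $a,b\in K^\times$, write $a\sim b$ if $a/b$ is a square in $K$. A rational number is $\sim1$ exactly when it lies in $\pm2^{\mathbb Z}\mathbb Q^{\times2}$.

Every root of unity $\zeta\in K$ is a square, and so is $2\pm(\zeta+\zeta^{-1})$. Complex conjugation commutes with $\mathrm{Gal}(K/\mathbb Q)$, so all conjugates of a real square of $K$ have the same sign. Thus
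$$2\pm\sqrt2\sim1,\qquad \epsilon\sim1\pm i\sim\sqrt2\not\sim1 .$$

A number $g\in\mathbb Q^\times$ is a fourth power in $K$ exactly when $g=\pm y^2$ with $y$ rational and $y\sim1$. Indeed, if $g=a^4$, then $y=a\bar a$ is totally positive with rational square, hence rational, and $y/a^2$ is a root of unity.

### 2.2. Modular functions

Let $\mathcal F$ be the field of modular functions of 2-power level with coefficients in $K$. We use three standard facts.

* The field $\mathcal F$ has constant field $K$ and is Galois over $\mathbb Q(j)$ with group $\mathrm{GL}_2(\mathbb Z_2)/\pm I$. It is stable under the *substitutions* $\tau\mapsto\gamma\tau$ with $\gamma\in\mathrm{GL}_2^+(\mathbb Z[1/2])$. The field $F=\mathbb Q(X_G)$ is the decomposition field of a place above $j=j(E)$ [Shi71, Chapter 6].
* The curve $X_G$ has a smooth proper model over $\mathbb Z[1/2]$ that is finite over the $j$-line [DR73].
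* If $\lambda$ is Legendre's function and $n\in\{2,4,8\}$, then $\lambda^{1/n}$ and $(1-\lambda)^{1/n}$ lie in $\mathcal F$ and have level $2n$. For $n=8$ they are quotients of Weber functions [Web08].

Let $P\in X_G(\mathbb Q)$ be the point under our place, and put $M=KF$. With $t=\sqrt\lambda$, define $h$ by
$$h=16(t-1/t)^2,\qquad\text{so that}\qquad h+64=16(t+1/t)^2,\qquad j=\frac{(h+16)^3}{h}. \tag{2.1}$$
Then $h$ is an eighth power in $\mathcal F$. Landen's formula $\lambda(\tau/2)=4t/(1+t)^2$ shows that $1+t$, and hence $1-t$, is a square in $\mathcal F$.

The extension $\mathcal F/\mathbb Q(h)$ is pro-2. It is ramified only above $h=0,\infty$ and, with index 2, above $h=-64$. If $E$ has a rational point of order 2, we may take $h\in F$.

Substitutions allow the following changes of coordinate:

* $h\mapsto4096/h$, and the six anharmonic transformations of $\lambda$;
* $t\mapsto-t$, $\ t\mapsto1/t$ and $t\mapsto(1-t)/(1+t)$;
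* on $z=\lambda^{1/4}$, every rotation of the octahedron $\{0,\infty,\pm1,\pm i\}$.

After a substitution, (2.1) gives the $j$-invariant of an isogenous curve. The numbers $8000$, $1728$, $-3375$, $0$, $54000$ and $255^3$ are CM invariants. Hence, after any substitution,
$$h(P)\notin\{64,-64,-1,-16,-256,-4096\}. \tag{2.2}$$

### 2.3. Double covers

Suppose that $h\in F$. A *quotient* is a curve $X/\mathbb Q$ with $\mathbb Q(h)\subseteq\mathbb Q(X)\subseteq F$. Quotients correspond to fields between $K(h)$ and $M$ that are stable under the pro-2 group $\mathrm{Gal}(M/F)=\mathrm{Gal}(K/\mathbb Q)$. The words *stable* and *invariant* refer to this group.

Let $V(X)$ be the finite group of square classes of $K(X)$ that become squares in $M$. A class is *branched* at the points where it has odd order. A class that is a square in $\mathcal F$ can be branched only at cusps and at *elliptic points*, the simple zeros of $h+64$. In genus zero, its branch points determine it.

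**Lemma 2.1.** *Let $X$ be a quotient.*

(a) *If $X(\mathbb Q)$ is infinite, in particular if $X$ has genus zero, then $V(X)$ has a nontrivial invariant class. Any such class is represented in $\mathbb Q(X)$ and defines a double cover of $X$ that is again a quotient.*

(b) *Let $X'\to X$ be such a cover, with $X$ of genus zero, and let $f\in V(X')$. The norm $Nf$ is a square in $\mathcal F$. If $Nf$ is unbranched, then $f$ comes from $V(X)$.*

*Proof.* (a) Here $X\ne X_G$, and a proper open subgroup of a pro-2 group lies in a subgroup of index 2. The second sentence is Galois descent.

(b) The conjugate of $f$ is also a square in $\mathcal F$. If $Nf$ is unbranched, then $Nf=a^2$ with $a\in K(X)$. Choose the sign of $a$ so that $f+a\ne0$, and use $(f+a)^2=f\cdot(\mathrm{Tr}f+2a)$. ∎

From now on, "an invariant class" means a nontrivial one.

### 2.4. The cusp test

At each cusp, a nonzero function in $\mathcal F$ has a leading $q$-coefficient, which we denote by $\mathrm{lc}$. It lies in $K^\times$ and is well defined up to roots of unity. It is multiplicative, it is compatible with substitutions, and it equals the value of the function when that value is finite and nonzero. This gives the following test.

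> **Cusp test.** A square in $\mathcal F$ has $\mathrm{lc}\sim1$ at every cusp.

All the coefficients we need follow from the fact that $\lambda$, $1-\lambda$ and $1/\lambda$ have $\mathrm{lc}=16$ at their zeros. Thus $h$ has $\mathrm{lc}=1$ at its poles and $\mathrm{lc}=2^{12}$ at its zeros. If $\zeta^n=1$, then $\lambda^{1/n}-\zeta$ has $\mathrm{lc}=16/n$ at its zero.

One case recurs. Call a rational cusp of $X$ *blocked* if some $x\in\mathbb Q(X)$ with a simple zero or pole there has $\mathrm{lc}\sim\sqrt2$. Every element of $\mathbb Q(X)$ of odd order there then has $\mathrm{lc}\sim r\sqrt2$ for some rational $r$. Hence **no invariant class is branched at a blocked cusp**.

### 2.5. Values at $P$

Call $x\in F$ *good* if it restricts to a nonconstant function on every fibre of the model of $X_G$ over $\mathbb Z[1/2]$. By (2.1), $h$ is good. So is any $x\in F$ in which $h$ is a polynomial over $\mathbb Z[1/2]$ with unit leading coefficient.

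**Lemma 2.2.** *Let $\varphi$ be a monic polynomial over $\mathbb Z$ in a good function, with $\varphi(P)\neq0,\infty$. If the divisor of $\varphi$ on $X_G$ is divisible by $n$, then $\varphi(P)\in\pm2^{\mathbb Z}\mathbb Q^{\times n}$. If moreover $n=2$ and $\varphi$ is a square in $\mathcal F$, then $\varphi$ is a square in $M$.*

*Proof.* The divisor of $\varphi$ on the regular model has no vertical part, so it is divisible by $n$. Pull it back along the section $P$ to get the first claim.

For the second, $\varphi(P)\sim1$, so $P$ splits in $M(\sqrt\varphi)$. But $M$ is a decomposition field, so $P$ extends uniquely to $\mathcal F$. ∎

## 3. Subgroups of $\mathrm{GL}_2(\mathbb Z_2)$ with an element of order 3

Suppose that $E$ has no rational point of order 2. Then $G$ contains a subgroup $C$ of order 3. Let $H_b$ be the preimage of the normalizer of $C$ in $\mathrm{GL}_2(\mathbb Z/2^b)$. This is the normalizer of a nonsplit Cartan subgroup, and it has index $4^{b-1}$.

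**Lemma 3.1.** *Either $G=H_3$, or $G$ lies in a subgroup of index 2 in $H_3$, or $G\subseteq H_4$.*

*Proof.* Let $\Gamma_k\subset\mathrm{SL}_2(\mathbb Z_2)/\pm I$ be the principal congruence subgroup of level $2^k$. Put $L_k=\Gamma_k/\Gamma_{k+1}$ and $N=(G/\pm I)\cap\Gamma_1$. The $C$-module $L_1$ is an irreducible plane. For $k\ge2$, the module $L_k=\mathfrak{sl}_2(\mathbb F_2)$ is the sum of that plane and a trivial line, and squaring identifies $L_k$ with $L_{k+1}$.

Let $N_k$ be the image of $N\cap\Gamma_k$ in $L_k$, and let $b$ be least such that $N_b$ contains the plane. If $b=1$, then $N=\Gamma_1$, because $\Gamma_1$ is a pro-2 group with two generators. Then $X_G\cong\mathbb P^1$, contrary to assumption. So $b\ge2$, and $[L_k:N_k]\le2$ for all $k\ge b$.

Suppose that $b=2$. The groups $CN\Gamma_k$ descend from $C\Gamma_2$ to $CN$ in steps of index at most 2. The curve of $C\Gamma_2$ has genus zero, two cusps, and no elliptic points of order 2. Each double cover in the chain is branched at exactly the two cusps, and so inherits these properties. Again $X_G$ has genus zero. Thus $b\ge3$.

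By coprime action, $C$ centralizes $N$ modulo $\Gamma_b$. Since $CN$ is normal in $G/\pm I$, this gives $G\subseteq H_b$.

It remains to treat $b=3$ with $G\ne H_3$. The quotient of $H_3/\pm I$ by $C\Gamma_3$ is pro-2, which settles the case $G\Gamma_3\ne H_3$. Otherwise take the largest $k$ with $G\Gamma_k=H_3$. Then $G\Gamma_{k+1}$ has index $[L_k:N_k]=2$. ∎

## 4. Analysis of rational points – theory

### 4.1. Classical descents

We use descent by 2-isogeny [Sil09, X.4]. For $A:w^2=x(x^2+ax+b)$, let $\alpha(A)$ be the group of square classes of $x$-coordinates, where $(0,0)$ is assigned the class of $b$. These classes are supported on the primes dividing $b$. If $A'$ is $w^2=x(x^2-2ax+a^2-4b)$, then
$$2^{2+\operatorname{rank}A}=|\alpha(A)|\,|\alpha(A')|.$$

**Lemma 4.1** (Fermat). *If $g\in\mathbb Q^\times$ is a fourth power in $K$ and $g+1$ is a square in $K$, then $g=\pm1$.*

*Proof.* Write $g=\pm y^2$ with $y\sim1$. This gives a rational point on $dw^2=y(y^2\pm1)$ for some $d\in\{\pm1,\pm2\}$. These are the curves in the classical theorem that 1 and 2 are not congruent numbers. Their affine rational points have $y\in\{0,\pm1\}$. ∎

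**Lemma 4.2.** *Let $d\in\{\pm1,\pm2\}$, and let $q(s)$ be $s^2+4s+2$, $s^2\pm2$ or $s^2-2s-1$. On $dw^2=s\,q(s)$, every rational point with $s\ne0,\infty$ has infinite order. For the last $q$, such a point can exist only if $d=-2$.*

*Proof.* Count points modulo 5 and 7 in the first case, and modulo 3 and 5 in the others. The counts are respectively $(6,8)$, $(4,\ 2\text{ or }10)$ and $(2\text{ or }6,\ 4\text{ or }8)$. So the torsion has order 2.

In the last case put $x=ds$. The isogenous curve $w^2=x(x^2+4dx+8d^2)$ has $x\geq0$, so its group $\alpha$ has order 2. It therefore suffices to show that $\mathrm{ord}_2x$ is even when $d\ne-2$.

For $d=\pm1$ this holds because $\mathrm{ord}_2q(s)$ is even whenever $\mathrm{ord}_2s\ne0$. For $d=2$ we could otherwise take $s=a^2/b^2$ in lowest terms, after translating by $(0,0)$. But $a^4-2a^2b^2-b^4$ is odd or is $\equiv-2\pmod{16}$, so it is not twice a square. ∎

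### 4.2. The source of six exceptional invariants

For $m\in\{4,-2\}$, put
$$\mathcal E_m:\ w^2=s(s^2+ms+2).$$

**Lemma 4.3.** *Let $s\sim1$ be rational, with $s^2+ms+2\in\pm2^{\mathbb Z}\mathbb Q^{\times4}$. Then $s\in\{-1,-2,-\frac12,-4\}$ if $m=4$, and $s\in\{1,2\}$ if $m=-2$.*

*Proof.* The hypotheses are preserved by $s\mapsto2/s$. So we may write $s=a^2/e$ in lowest terms, with $a$ odd and $e\sim1$. Then $a^4+ma^2e+2e^2=\pm c^4$ for an integer $c$.

For $m=4$ this reads $a^4\pm c^4=2(a^2+e)^2$, and Lemma 4.1 gives $e=-a^2$ or $e=-2a^2$. For $m=-2$ it reads $c^4-e^2=(a^2-e)^2$, and Lemma 4.1 gives $e=a^2$. ∎

Let $T=(0,0)$, and let $T',T''$ be the other two points of order 2, which are conjugate. Put $P_0=(s_0,1)$, where $s_0=-1$ for $m=4$ and $s_0=1$ for $m=-2$. The addition law gives $s(2P_0)=\frac14$. It also shows that the four points with $s^2-ms+2=0$ form the two Galois orbits $\pm P_0+\{T',T''\}$.

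**Lemma 4.4.** *Let $\pi:X_G\to\mathcal E_m$ be a nonconstant map over $\mathbb Q$ whose ramification indices above a set $B$ are all even.*

(a) *If $B=\{T',T''\}$, then $s(\pi P)\in\{0,\infty,s_0,2s_0\}$.*

(b) *If $B$ is a Galois orbit with $s^2-ms+2=0$, then $s(\pi P)\in\{0,\infty,s_0,2s_0,\frac14,8\}$.*

*Proof.* (a) By the Néron property, $\pi$ extends over $\mathbb Z[1/2]$, and it has the same degree on every fibre. So $s\circ\pi$ is good. The divisor of $s^2+ms+2$ is $2(T')+2(T'')-4(O)$, and its pullback is divisible by 4. Rational points other than $O,T$ have $s\sim1$, so Lemmas 2.2 and 4.3 apply. The values $-\frac12$ and $-4$ do not occur on $\mathcal E_4(\mathbb R)$.

(b) After a change of sign, (a) applies to $\pi-P_0$. Hence $\pi P\in\{O,P_0,2P_0\}+\{O,T\}$. ∎

### 4.3. Heegner's equation

**Lemma 4.5.** *If $x\in\mathbb Q$ and $2x((x+1)^4-8x^2)$ is a rational square, then $x\in\{0,\pm1,2,\frac12\}$.*

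*Proof.* Write $x=m/n\neq0$ in lowest terms. Then $N=(m+n)^4-8m^2n^2$ is prime to $mn$, and $2mnN$ is a square.

If $m=k+l$ and $n=k-l$ are odd, then $N/8=k^4+2k^2l^2-l^4$ is odd, and so is a square up to sign. Lemma 4.2 with $s=l^2/k^2$ forces $kl=0$. Thus $x=\pm1$.

Otherwise $N\equiv1\pmod8$, so $N$ and $2mn$ are squares. Replacing $x$ by $1/x$ if necessary, write $m=2c^2$ and $n=d^2$ with $c,d>0$. The element $(m+n)^2+4c^2d^2\sqrt2$ has norm $N$, is totally positive, and is prime to its conjugate. It is therefore a square $(p+q\sqrt2)^2$, with $p$ odd and $pq=2c^2d^2$. So we may take $p=a^2$ and $q=2b^2$, where
$$(2c^2+d^2)^2=a^4+8b^4,\qquad ab=cd.$$
Write $a=\alpha\beta$, $b=\gamma\delta$, $c=\alpha\gamma$, $d=\beta\delta$ with positive, pairwise coprime factors. Then $\beta$ is odd and
$$(4\gamma^4-\beta^4)\alpha^4+4\beta^2\gamma^2\alpha^2\delta^2+(\beta^4-8\gamma^4)\delta^4=0. \tag{4.1}$$
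Taking the discriminant in $\alpha^2/\delta^2$ shows that $(\beta^4-4\gamma^4)^2+(4\gamma^4)^2$ is a square. This primitive Pythagorean triple has parameters $e^4$ and $2f^4$, with $e$ odd and $\gamma=ef$. Fixing the sign modulo 4 gives $\beta^4-4\gamma^4=e^8-4f^8$, that is,
$$(e^4+2f^4)^2-\beta^4=8f^8 .$$
The coprime numbers $(e^4+2f^4\pm\beta^2)/2$ are therefore $u^8$ and $2v^8$ in some order, with $uv=f$. Adding them yields
$$e^4=(u^4-v^4)^2+v^8.$$
Lemma 4.1 gives $u=v=1$, and so $\beta=\gamma=1$. Now (4.1) gives $\alpha=\delta$, and $x=2$. ∎

### 4.4. Two arguments in rank one

**Lemma 4.6.** *Let $a,b$ be coprime integers with $b$ even. Let $\beta=\sqrt2\,b$, or let $\beta=b$ with $4\mid b$. Suppose that $a^2+\beta^2$ is a rational square, and that the norm of $a^2-2\epsilon a\beta-\beta^2$ from $\mathbb Q(\sqrt2)$ is $\sim1$. Then $b=0$.*

*Proof.* The element $a^2-2\epsilon a\beta-\beta^2$ is prime to its conjugate, so it is a unit times a square. It is $\equiv1\pmod4$, whereas $-1$ and $\pm\epsilon$ are not squares modulo 4. Hence it is a square.

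Suppose that $u=\beta/a\neq0$. Then
$$y^2=(1+u^2)(1-2\epsilon u-u^2)$$
for some $y\in\mathbb Q(\sqrt2)$. The number $x=2(y+1-\epsilon u)/u^2$ satisfies
$$(x^2/4+1)u^2+\epsilon(x+2)u+\epsilon^2-x=0.$$
Taking the discriminant in $u$, we see that $x$ is the abscissa of a point over $\mathbb Q(\sqrt2)$ on
$$A:\ w^2=x^3+Dx,\qquad D=4(1+\epsilon^2)=8\sqrt2\,\epsilon .$$

This curve has rank at most one over $\mathbb Q(\sqrt2)$. Indeed, both descent groups lie in $\langle-1,\epsilon,\sqrt2\rangle$. The classes in $\alpha(A)$ are totally positive, so $|\alpha(A)|\le2$. Also $\epsilon\notin\alpha(A')$, since $w^2=\epsilon r^4-2\sqrt2s^4$ has no coprime solution: reduce modulo 2 if $\sqrt2\nmid r$, and compare valuations otherwise. So $|\alpha(A')|\le4$.

Let $\mathcal O=\mathbb Z_2[\sqrt2]$. On the formal group of $A$, with parameter $z=-x/w$, we have
$$x=\frac{1+\sqrt{1-4Dz^4}}{2z^2},\qquad \log z=\sum_{k\ge0}\binom{2k}{k}\frac{D^kz^{4k+1}}{4k+1}.$$
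Thus $x\cdot(\log z)^2\in1+4\mathcal O$. By the rank bound, the abscissae of all nonzero global points of the formal group lie in one coset of $\mathbb Q^{\times2}(1+4\mathcal O)$.

The double of the point $(\epsilon^2,\epsilon^3+2\epsilon)$ has abscissa
$$\frac{(\epsilon^4-D)^2}{4\epsilon^2(\epsilon^4+D)}\in\frac{\epsilon^2}4(1+4\mathcal O).$$
So the coset is that of $\epsilon^2=3+2\sqrt2$.

On the other hand, put $\mu=u/2\in\sqrt2\,\mathcal O$, and choose $y$ to be given by the binomial series. Then $x\mu^2\equiv1$ modulo $(2\mu,\mu^2)$, so our point lies in the formal group. If $\beta=b$, then $x$ lies in the trivial coset. If $\beta=\sqrt2\,b$, then $x$ is a unit times an odd power of 2. Neither is compatible with the coset of $3+2\sqrt2$. ∎

**Corollary 4.7.** *If $y\in\pm4^{\mathbb Z}\mathbb Q^{\times8}$ and $y+2\sim1$, then $y\in\{-1,-4,\frac14,16\}$.*

*Proof.* One of $y/2$ and $2/y$ has the form $g=\pm2^kb^8/a^8$, with $a,b,k$ odd and positive and $\gcd(a,b)=1$. Since $g+1\sim1$, we have $a^8\pm2^kb^8=\pm c^2$.

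If $k\ge3$, the last sign is $+$. Factoring $c^2-a^8$ gives $a^4\pm e^8=\pm2^{k-2}f^8$ with $ef=b$. Lemma 4.1 forces $a=b=1$ and $k=3$. Hence $g=8$.

If $k=1$, reduction modulo 8 gives $a^8+c^2=2b^8$. Then $a^4+ci$ is a unit times $(1+i)(p+qi)^4$, where $p+qi$ is a square in $\mathbb Z[i]$. Here $\gcd(p,q)=1$, $4\mid q$ and $p^2+q^2=b^2$. For a suitable sign of $q$,
$$a^4=p^4-4p^3q-6p^2q^2+4pq^3+q^4,$$
which is the norm of $p^2-2\epsilon pq-q^2$. Lemma 4.6 gives $q=0$. Hence $g=-2$. ∎

**Lemma 4.8.** *If $v\in\mathbb Q$, $v+2\sim1$, and $-(v^4-4v^2+2)$ is a rational square, then $v=-1$.*

*Proof.* The last condition makes $v$ a 2-adic unit with $|v|<2$. So $v+2$ is a rational square and $v\equiv-1\pmod 8$. Suppose that $v\ne-1$, and consider
$$(v+1)^2x^2-4v^2x+8(v-1)^2=0. \tag{4.2}$$
Its discriminant in $x$ is $-16(v^4-4v^2+2)$, and its discriminant in $v$ is $16x(x^2-8x+8)$. So its roots $x$ give rational points on
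$$A:\ w^2=x(x^2-8x+8).$$
By the Newton polygon, one such point $Q$ has $\mathrm{ord}_2x$ even and negative.

The curve $A$ is 2-isogenous to $\mathcal E_4$, has $\alpha(A)=\{1,2\}$, and contains $(1,1)$. The descent formula and the counts in Lemma 4.2 give $A(\mathbb Q)=\mathbb ZR\oplus\langle(0,0)\rangle$, where $\mathbb ZR$ is the kernel of the descent map. Both $Q$ and $(1,1)$ lie in $\mathbb ZR$.

Write $x(2^kR)=a_k^2/b_k^2$ in lowest terms. The duplication formula gives
$$c_k^2=a_k^4-8a_k^2b_k^2+8b_k^4,\qquad a_{k+1}=a_k^4-8b_k^4,\qquad b_{k+1}=2a_kb_kc_k .$$
The first equation shows that $a_k$ is odd. Since $(1,1)\in\mathbb ZR$, we have $2\nmid b_0$ and $3\nmid a_0b_0$. By induction, $a_k\equiv5\pmod{12}$ for $k\ge1$. So $a_k$ has a prime factor $p\equiv\pm5\pmod{12}$, and 3 is not a square modulo $p$.

Now $b_0$ is odd, while $b_1$ and the denominator of $x(Q)$ are even. Hence $Q$ is an odd multiple of $2^kR$ for some $k\ge1$. For the corresponding $p$ we get $Q\equiv(0,0)\pmod p$, and (4.2) gives $v\equiv1$. But then the square $v+2$ is $\equiv3\pmod p$, a contradiction. ∎

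## 5. Analysis of rational points – no point of order 2

We keep the notation of Section 3. For $n=4,8$, the field $K(\lambda^{1/n},(1-\lambda)^{1/n})$ is that of the Fermat curve
$$\Phi_n:\ y_1^n+y_2^n+y_3^n=0.$$
It has level $2n$ and is Galois over $K(j)$ with group $(\mathbb Z/n)^2\rtimes S_3$. In this group, the normalizer of a subgroup of order 3 is conjugate to $S_3$. Comparing indices identifies $X_{H_3}$ with $\Phi_4/S_3$ and $X_{H_4}$ with $\Phi_8/S_3$, as covers of the $j$-line. Since $S_3$ is its own normalizer, these identifications are unique and descend to $\mathbb Q$.

On $\Phi_4$, normalize $\sum y_i=1$ and put $\rho=\sum y_i^2$. By Newton's identities, the $y_i$ are the roots of
$$Y^3-Y^2+\tfrac12(1-\rho)Y+\tfrac18(\rho^2+2\rho-1). \tag{5.1}$$
So $X_{H_3}$ is the $\rho$-line, and in particular $G\ne H_3$. We have $j=-256e_2^3/e_3^2$, where $e_2,e_3$ are the elementary symmetric functions of the $y_i^4$. This gives
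$$j=\frac{2^{14}(r-1)^3}{r^4},\qquad r=\frac{(\rho^2+2\rho-1)^2}{8\rho^3}. \tag{5.2}$$

### 5.1. Double covers of $X_{H_3}$

The elliptic points of order 2 on the $\rho$-line are the images of the four conjugate points $(1:1:\sqrt[4]{-2})$. They are the roots of
$$q(\rho)=27\rho^4+4\rho^3+30\rho^2-20\rho+3 .$$
This polynomial is $-64$ times the discriminant of (5.1), so it is a square in $\mathcal F$.

A modular double cover over $\mathbb Q$ is obtained by adjoining a square root of $c(\rho^2+2\rho-1)^aq^b$, with $c\in\mathbb Q^\times$ and $a,b\in\{0,1\}$. At the cusp $\rho=\sqrt2-1$, equation (5.2) gives
$$\mathrm{lc}(\rho^2+2\rho-1)=8(\sqrt2-1)\sqrt{2-\sqrt2}.$$
This number is conjugate to its negative. The cusp test therefore forces $a=0$ and $c\sim1$.

If $G$ lay in a subgroup of index 2 in $H_3$, we would thus have $q(\rho(P))\sim1$. However, $q(\rho)\in3\mathbb Q_2^{\times2}$ for every rational $\rho$. This is immediate if $\mathrm{ord}_2\rho\ne0$. Otherwise it follows from
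$$q(1+2k)/4=11+80k+204k^2+224k^3+108k^4\equiv3\pmod8.$$
Lemma 3.1 now gives $G\subseteq H_4$.

### 5.2. The curve $X_{H_4}$

Write $y_i=z_i^2$, and put $x=-(z_1+z_2+z_3)^2\in\mathbb Q(X_{H_4})$. Expressing the coefficients of (5.1) in terms of the $z_i$ gives
$$(x^2+2x-1+2\rho)^2=8x(\rho^2+2\rho-1).$$
Since $j(E)\ne0$, both $\rho(P)$ and $x(P)$ are finite. The discriminant in $\rho$ is $32x((x+1)^4-8x^2)$. Lemma 4.5 and (5.2) leave the following possibilities.

| $x$ | $\rho$ | $j$ |
|---|---|---|
| $0$ | $1/2$ | $-960^3$ |
| $1$ | $1,\ -3$ | $-32^3,\ -5280^3$ |
| $-1$ | $-1,\ 1/3$ | $-96^3,\ -3\cdot160^3$ |
| $2$ | $-5/2$ | $-640320^3$ |
| $2$ | $13/6$ | $-3\cdot18249920^3/17^{16}$ |
| $1/2$ | $65/112$ | $-7\cdot1723187806080^3/79^{16}$ |

The first six values of $j$ are CM invariants, and the other two are in Table 1.

## 6. Analysis of rational points – covers of the $\lambda$-line

From now on $E$ has a rational point of order 2, and $h\in F$.

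**Proposition 6.1.** *Neither $h+64$ nor $h(h+64)$ is a square in $M$.*

The substitution $h\mapsto4096/h$ exchanges these two classes. So suppose that the second is a square, which means that $\lambda\in M$. We obtain a contradiction by climbing through lines with 4, 6 and 10 cusps. None of them has elliptic points.

### 6.1. Four cusps

By Lemma 2.1 and an anharmonic substitution, the $t$-line is a quotient. Among its cusps, the pairs $\{0,\infty\}$ and $\{\pm1\}$ are stable, so the function $h$ of (2.1) still lies in $F$. Let $V$ be the group of classes of the $t$-line.

If $t(t^2-1)\in V$, then $h/64$ is a fourth power in $M$. Lemma 4.1 gives $h(P)=\pm64$, contrary to (2.2).

Suppose that $V$ contains neither $t$ nor $t^2-1$. After a substitution, $V=\{1,t+1\}$. Put $v^2=2t+2$. A class on the $v$-line has the form
$$c\,v^e(v-2)^a(v+2)^{a'}(v-\sqrt2)^b(v+\sqrt2)^{b'},$$
with exponents in $\{0,1\}$. The functions $v-2$ and $v$ have $\mathrm{lc}=4$ at their zeros, and $v$ has $\mathrm{lc}=1/\sqrt2$ at infinity. Also, $v^2-2=2t$ is a square in $\mathcal F$. Testing at $v=2,0,\sqrt2,\infty$ gives in turn
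$$c\sim1,\qquad b=b',\qquad e=0,\qquad a=a'.$$
The class therefore comes from $V$ and is trivial. This contradicts Lemma 2.1.

Hence, after a substitution, $z=\sqrt t\in M$ and the $z$-line is a quotient.

### 6.2. Six cusps

Now let $V$ be the group of classes of the $z$-line, and consider a class $c\,z^e\prod_k(z-i^k)^{b_k}$. The test at 0 gives $c\sim1$, and the test at $i^k$ gives $b_{k-1}=b_{k+1}$. So $V\subseteq\langle x_1,x_2,x_3\rangle$, where
$$x_1=z^2-1,\qquad x_2=i(z^2+1),\qquad x_3=2z,\qquad x_1^2+x_2^2+x_3^2=0 .$$
The $x_k$ correspond to the three axes of the octahedron.

Put $g_3=-4x_1^2x_2^2/x_3^4=h/64$, and define $g_1,g_2$ cyclically. Each $g_k+1$ is a square in $M$, and $g_1g_2g_3=-64$. The ratios of the $x_k^2$ are determined by their divisors and their linear relation, so Galois permutes the $g_k$ as it permutes the axes. By (2.2) and Lemma 4.1,
$$\text{no }g_k(P)\text{ is both rational and a fourth power in }K. \tag{6.1}$$

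If $V$ contains a product of two of the $x_k$, then it contains an invariant such product, say $x_1x_2$. Then $g_3$ violates (6.1).

Suppose that $x_1x_2x_3\in V$, and number the axes so that the third is stable. For the rest of this paragraph and the next, evaluate at $P$. Since $z(z^4-1)\sim1$, each $x_k$ has even valuation at every odd prime. So the valuations of each $g_k$ at odd primes are divisible by 4. By (6.1), $\mathrm{ord}_2g_3$ is odd. Now $\kappa=x_1^2/x_3^2$ and $\kappa'=x_2^2/x_3^2$ are the roots of $X^2+X-g_3/4$. If they were rational, then $g_1$ or $g_2$ would violate (6.1).

So $\kappa$ is quadratic with nonsquare norm. Then $\mathbb Q(\sqrt\kappa)\subset K$ is a cyclic quartic field, and it contains $\sqrt2$. It follows that $-g_3$ and $g_3+1$ both lie in $2\mathbb Q^{\times2}$. Hence $z^4$, which is a root of $X^2-(2+4g_3)X+1$, is an element of norm 1 in $\mathbb Q(i)$. All its valuations are divisible by 8, so it is a unit times an eighth power. Thus $z\sim1$, and so $z^4-1\sim1$. This makes $g_3=(z^4-1)^2/(4z^4)$ a fourth power, contrary to (6.1).

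After a rotation we are left with $V=\{1,z\}$.

### 6.3. Ten cusps

Put $w=\sqrt z$, and take an invariant class $c\,w^e\prod_k(w-\zeta_8^k)^{b_k}$ on the $w$-line. The test at 0 gives $c\sim\sqrt2^{\,e}$.

The numbers $|1-\zeta_8|$ and $|1-\zeta_8^3|$, and their product $\sqrt2$, are each conjugate to their negatives. So the first two are independent modulo squares in $K$. Reading off the exponent of $|1-\zeta_8|$ in the test at $\zeta_8^k$ gives
$$b_{k-2}+b_{k-1}+b_{k+1}+b_{k+2}\equiv e\pmod2 .$$
Thus any three consecutive terms of the sequence $b_{k-1}+b_{k+1}+e$ sum to zero in $\mathbb F_2$. The sequence has periods 3 and 8, so it vanishes.

If $e=0$, the class comes from $V$ and is trivial. So, after a rotation, the class is $\sqrt2\,w(z-1)(z-i)$.

The sets $\{0,\infty\}$, $\{1,i\}$ and $\{-1,-i\}$ on the $z$-line are therefore stable. The function $u=(z+i/z)/(1+i)$ takes the values $\infty,1,-1$ on them, so it lies in $F$. We have
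$$u-1=\frac{(z-1)(z-i)}{(1+i)z},\qquad u^2-2=\Big(\frac{z-i/z}{1+i}\Big)^2 .$$
Evaluate at $P$. The numbers $w$, $z-1$ and $z-i$ have even valuation at every odd prime. So $u-1\sim1$, and the odd part of the denominator of $u$ is a fourth power.

Write $u^2-2=dy^2$, with $y\in\mathbb Q$, $d\in\{\pm1,\pm2\}$ and $u+\sqrt d\,y=(1-i)z$. Then $\sqrt2(u+\sqrt d\,y)\sim1$. For $d=1,2$ this number has conjugates of both signs, which is impossible.

If $d=-1$, then $u-1=2q(p-q)/(p^2+q^2)$ with $p,q$ coprime and of opposite parity. So $q\sim1$ and $p^2+q^2=n^4$. Lemma 4.1, applied to $-q^2/n^4$, gives $p=0$. Then $u=-1$, and $P$ is a cusp.

If $d=-2$, then $u=4pq/(p^2+2q^2)$ with $p,q$ coprime and $p$ odd. So $p^2+2q^2=n^4$ and $p^2-4pq+2q^2\sim1$. Factoring in $\mathbb Z[\sqrt{-2}]$ gives $\pm(p,q)=(a^2-2b^2,2ab)$, with $b$ even and $a^2+2b^2=n^2$. For $\beta=\sqrt2\,b$, the norm in Lemma 4.6 is $p^2-4pq+2q^2$. Hence $u=0$. Then $z^4=-1$ and $h(P)=64$, contrary to (2.2).

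This proves Proposition 6.1. ∎

## 7. Analysis of rational points – covers with elliptic points

**Proposition 7.1.** *One of $h(P)$ and $4096/h(P)$ equals $16$, $1/16$ or $-(31/4)^4$.*

By (2.1), these values give the first two rows of Table 1. So the proposition will complete the proof of Theorem 1.1.

By Lemma 2.1 and Proposition 6.1, $h$ is a square in $M$. We will repeatedly use the following consequence.

> $(*)$ On any quotient $X$, no class of $V(X)$ is branched at all the elliptic points.

Otherwise $h+64$ would have even divisor on $X_G$, and Lemma 2.2 would make it a square in $M$.

### 7.1. Roots of $h$

**Lemma 7.2.** *After a substitution, one of the following holds.*

(i) *$h=16S^4$ with $S\in F$, and $S^2-2S+2$ is a square in $M$.*

(ii) *$h=-16y^2$ with $y\in F$, and $y+2$ is a square in $M$.*

*Proof.* Let $n$ be the largest power of 2 such that $h$ is an $n$th power in $M$. The leading coefficient $2^{12}$ shows that $n\le8$. The corresponding quotient is a line $h=cx^n$, with $c\in\mathbb Q$.

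Take an invariant class on this line. It must have elliptic branch points. Otherwise $h$ would be a constant times a $2n$th power, and the leading coefficient at infinity would make the constant a $2n$th power too.

By $(*)$, the polynomial $cx^n+64$ is reducible. Capelli's criterion for binomials gives $h=16S^4$ or $h=-16y^2$, with $S$ or $y$ a rational monomial in $x$. Correspondingly,
$$h+64=16(S^2-2S+2)(S^2+2S+2)\quad\text{or}\quad h+64=-16(y+2)(y-2).$$

The factors in $S$ are irreducible in $\mathbb Q[x]$, since no nonzero rational multiple of $1+i$ is a square in $\mathbb Q(i)$. The factors in $y$ are irreducible unless, after scaling, $y=\pm2x^2$. For $n=8$ this follows from the Newton polygon at 2, because $y/x^4$ is a fourth power in $K$. When $y=\pm2x^2$, both cusps are blocked, so by parity $x=1$ and $x=-1$ are both branched or both unbranched.

In every case, then, the elliptic branch points are the zeros of one displayed factor. After a change of sign, this factor is $S^2-2S+2$ or $y+2$.

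Both are squares in $\mathcal F$. Indeed, for a suitable sign of $t$ we have $S^2=(1-t^2)/t$ or $y=i(t-1/t)$, and then
$$t(S^2-2S+2)=\big(\sqrt{1+t}\pm\sqrt{t(1-t)}\big)^2,\qquad it(y+2)=(1+it)^2 .$$
If $n\ge4$, the factor has even divisor on $X_G$, and Lemma 2.2 applies. If $n=2$, the class is $y+2$ or $y(y+2)$, and the substitution $y\mapsto4/y$ exchanges these. ∎

### 7.2. The case $h=16S^4$

The number $S^2-2S+2$ is positive at $P$, and the substitution $S\mapsto2/S$ multiplies its square class by 2. So we may assume that
$$\theta=1-S+\sqrt{S^2-2S+2}\in F,\qquad S=-\frac{\theta^2-2\theta-1}{2\theta}.$$
The cusps of the $\theta$-line are $0,\infty,1\pm\sqrt2$. At its elliptic points, $S=-1\pm i$ and $S^2-2S+2=4(1\mp i)$. The latter is not a square in $\mathbb Q(i)$, so these points form one Galois orbit. By $(*)$, no invariant class is branched there.

The function $S$ is a square in $\mathcal F$. On the other hand, $\theta$ has $\mathrm{lc}=1$ at infinity and takes the value $\epsilon$ at another cusp. So no constant multiple of $\theta$ or $\theta S$ passes the cusp test. The invariant class is therefore $S$, and we obtain a quotient
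$$X:\ dw^2=\theta(\theta^2-2\theta-1)=-2\theta^2S .$$
By Lemma 4.2, $d=-2$ and $X(\mathbb Q)$ is infinite. In particular $\sqrt S\in F$.

Take an invariant class $f\in V(X)$. The cusps $\theta=0,\infty$ are blocked, because $\sqrt S$ has $\mathrm{lc}=1/\sqrt2$ there. Suppose that $f$ has no elliptic branch points. Its norm cannot be a constant times $\theta S$, so $f$ is unbranched. It then corresponds to the unique rational point of order 2, and is a constant times $\theta$. This too fails the test.

So $f$ is branched along an orbit of elliptic points. Consider the étale double cover
$$X\to\mathcal E_{-2},\qquad (s,w)=\big(S,\ \sqrt S\,\sqrt{S^2-2S+2}\big).$$
Since $-1\pm i$ is not a square in $\mathbb Q(i)$, our orbit is the full preimage of an orbit with $s^2+2s+2=0$. Lemma 4.4(b) applies. As $S(P)$ is a nonzero square, it equals $1$ or $\frac14$. Hence $h(P)=16$ or $1/16$.

### 7.3. The case $h=-16y^2$

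Write $y+2=U^2$ with $U\in M$. The function $y$ is a square in $\mathcal F$. It has $\mathrm{lc}=\frac14$ at its poles and $\mathrm{lc}=16$ at its zeros.

**Lemma 7.3.** *The function $y$ is a square in $M$.*

*Proof.* Suppose not. By Lemma 2.2, the divisor of $y$ on $X_G$ is not even.

The $U$-line has cusps $\infty,\pm\sqrt2$ and elliptic points $\pm2$. Testing at $\infty$ and $\sqrt2$ shows that its classes lie in $\langle y,U+2,U-2\rangle$. A class involving $y$ would make the divisor of $y$ even. So by $(*)$, after a change of sign, the invariant class is $U+2$, and $U\in F$.

Put $W^2=U+2$. On the $W$-line, the four zeros of $y=W^4-4W^2+2$ form one Galois orbit. Indeed, $W=\sqrt d\,v$ with $v\in F$ and $d\in\{\pm1,\pm2\}$, and the Newton polygon at 2 shows that the resulting quartic in $v$ is irreducible. An invariant class is therefore unbranched at these zeros.

By $(*)$, the class must be $c(W\pm2)$. The test at infinity gives $c\sim\sqrt2$, whereas the test at $W=2\cos(\pi/8)$ gives $c\sim1$. This is a contradiction. ∎

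We have reached the conic
$$Q:\ U^2-Y^2=2,\qquad y=Y^2,\qquad h=-16Y^4.$$
Galois acts by changing the signs of $U$ and $Y$. In the coordinate $s=U+Y$, the cusps are $0,\infty,\pm\sqrt2$. The elliptic points are the four points $(U,Y)=(\pm2,\pm\sqrt2)$.

**Lemma 7.4.** *A class on $Q$ that is a square in $\mathcal F$ lies in $\langle Y,\ U+2,\ U-2,\ s(Y-\sqrt2)\rangle$.*

*Proof.* The function $s$ has $\mathrm{lc}=1$ at infinity and $\mathrm{lc}=2$ at zero. The functions $s\mp\sqrt2$ have $\mathrm{lc}=4$ at their zeros.

Write the class as $c\,s^a(s-\sqrt2)^b(s+\sqrt2)^{b'}$ times monic linear factors vanishing at elliptic points. Let $n_\pm$ count those factors that vanish where $Y=\pm\sqrt2$. Testing at $\infty$, $0$ and $\pm\sqrt2$ gives
$$c\sim1,\qquad b\equiv b',\qquad n_+\equiv n_-\equiv a+b\pmod2 .$$
These conditions define a group of order 16, and the four listed classes generate it. ∎

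By $(*)$, an invariant class on $Q$ has either no elliptic branch points or two. The substitution $h\mapsto4096/h$ acts by $(U,Y)\mapsto(\sqrt2U/Y,\,2/Y)$. Using it and changes of sign, we can move any pair of elliptic points to $\{Y=\sqrt2\}$ or to $\{U=-2\}$. This leaves three cases.

### 7.4. An invariant class branched at $Y=\sqrt2$

We show that this case is impossible. Since the pair is stable, $y_1=Y/\sqrt2$ lies in $F$.

If the class is $Ys(Y-\sqrt2)$, then $y_1$ has even divisor on $X_G$. Since $y_1^2+1=U^2/2$, Lemmas 2.2 and 4.1 give $y_1(P)^2=1$. Then $h(P)=-64$, which is excluded.

So the class is $s(Y-\sqrt2)=\sqrt2s(y_1-1)$. As $U(P)^2>0$, either $U$ or $U/\sqrt2$ lies in $F$. In the first case, $\sqrt2s(P)\in\mathbb Q(\sqrt2)$ has norm $-4$, so the class is not a square at $P$. Therefore $\sigma=s/\sqrt2\in F$, and we have a quotient
$$X:\ dr^2=\sigma^2-2\sigma-1,\qquad d\in\{\pm1,\pm2\}.$$

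Its elliptic points satisfy $\sigma=-1\pm\sqrt2$ and $dr^2=-4\sigma$, so they form one orbit. Its cusps lie above $\sigma=\infty,0,1,-1$, where the right side has square classes $1,-1,-2,2$. So exactly one of these four fibres splits over $\mathbb Q$. By $(*)$ and parity, an invariant class is branched along a union of these fibres.

Such a class has the form $c\,\omega^eg(\sigma)$. Here $g$ is a product of some of $\sigma,\sigma\pm1$, and
$$\omega=\sigma-1+\sqrt{\sigma^2-2\sigma-1}.$$
Each of $1/\sigma,\sigma,\sigma\pm1$ has $\mathrm{lc}\sim\sqrt2$ at its zeros. Above $\sigma=\infty,0,1,-1$, the function $\omega$ has $\mathrm{lc}\sim\sqrt2,\sqrt2,\sqrt2,1$ respectively.

Multiply the tests at one cusp from each fibre. The factor $cg$ contributes a square, so $e=0$. The class thus comes from $Q$, and Lemma 7.4 shows that it is $Y$. But $Y(P)\in\sqrt2\,\mathbb Q^\times$ is not a square in $K$.

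### 7.5. An invariant class branched at $U=-2$

Here $U\in F$. If the class is $Y(U+2)$, apply Lemma 4.1 to
$$g=\frac{U^2-2}{(U+2)^2},\qquad g+1=\frac{2(U+1)^2}{(U+2)^2}.$$
It gives $U(P)=-\frac32$ or $-1$. Then $h(P)=-1$ or $-16$, and both are excluded.

So the class is $U+2$, and we have a quotient of genus one,
$$X:\ Y^2=W^4-4W^2+2,\qquad W^2=U+2.$$
Write $W=\sqrt d\,v$ and $Y=\sqrt{d'}\,y_0$, with $v,y_0\in F$ and $d,d'\in\{\pm1,\pm2\}$. The function $-(U+2)$ is the abscissa of a map from $X$ to a twist of $\mathcal E_4$. By Lemma 4.2, $X(\mathbb Q)$ is infinite. Take an invariant class $f\in V(X)$.

The cusps $Y=0$ form one orbit, as in Lemma 7.3. If $f$ were branched there, the divisor of $U^2-2$ on $X_G$ would be divisible by 4. Lemma 2.2, and Lemma 4.3 applied to $-(U+2)$, would give $U(P)\in\{-1,0,-\frac32,2\}$. All four values contradict (2.2).

The norm of $f$ to $Q$ is therefore unbranched at $Y=0$. It is also unbranched at $U=-2$, since the points of $X$ there are not elliptic. By Lemma 7.4, the norm is $1$ or $U-2$.

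If the norm is 1, then $f$ comes from $V(Q)$, so it is $U-2$ or $s(Y\pm\sqrt2)$. The first contradicts $(*)$. In the second case, invariance of $f$ gives $Y/\sqrt2\in F$. The class is then invariant on $Q$, which Subsection 7.4 excludes.

So the norm is $U-2$. Hence $f$ is branched at both cusps $W=\infty$, and at two of the elliptic points $(W,Y)=(\pm2,\pm\sqrt2)$ with opposite values of $Y$. Either $W$ or $WY$ is constant on this stable pair. Accordingly $d=1$ or $dd'=2$. The numbers $d,d'$ cannot both be negative, since $U<-2$ forces $U^2>2$. Five pairs $(d,d')$ remain.

* **$(1,-2)$.** The curve $v^4-4v^2+2=-2y_0^2$ has no 2-adic points.
* **$(1,1)$.** The cusps $v=\infty$ are rational, and $v$ has $\mathrm{lc}=1/\sqrt2$ there. So they are blocked, a contradiction.
* **$(1,-1)$.** After a change of sign, $v+2$ has even divisor on $X_G$. Lemmas 2.2 and 4.8 give $v(P)=-1$. Then $h(P)=-16$, which is excluded.
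* **$(1,2)$.** Put $s'=2(1+y_0)/v^2-2$. Then $(s',2s'/v)$ is an isomorphism $X\to\mathcal E_4$ that takes the cusps $v=\infty$ to $T',T''$. We have $s'+2/s'=4/v^2-4$, so Lemma 4.4(a) gives $v(P)\in\{0,\pm2\}$. Then $h(P)=-64$, which is excluded.
* **$(2,1)$.** Now $(s,2sv)$ is an isomorphism $X\to\mathcal E_4$, and the elliptic points are those with $s^2-4s+2=0$. Lemma 4.4(b) gives $s(P)\in\{-1,-2,\frac14,8\}$. Since $h=-(s-2/s)^4$ and $h(P)\ne-1$, we conclude that $h(P)=-(31/4)^4$.

### 7.6. No invariant class with elliptic branch points

By Lemma 7.4, the cuspidal branch locus of each class in $V(Q)$ is stable. The elliptic branch loci form an $\mathbb F_2$-space on which a 2-group acts. If this space were nonzero, it would have a nonzero fixed vector, and we would be in an earlier case. Hence $V(Q)=\{1,Y\}$.

Let $X$ be the quotient given by $Z^2=Y$. Since $y=Z^4$, we have $y=\pm y_0^2$ with $y_0\in F$ a square in $M$. So $X$ maps to a curve $dw^2=y_0(y_0^2\pm2)$, and $X(\mathbb Q)$ is infinite by Lemma 4.2.

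Take a nontrivial $f\in V(X)$. The two points above an elliptic point of $Q$ are conjugate over $K$, since $Z^2=\pm\sqrt2$ there. So $Nf$ has no elliptic branch points. By Lemmas 2.1(b) and 7.4, its class is $Y$.

Thus $f$ is branched at all four cusps, and the divisor of $y$ on $X_G$ is divisible by 8. Lemma 2.2 and Corollary 4.7 give $y(P)\in\{-1,-4,\frac14,16\}$. Then $h(P)\in\{-16,-256,-1,-4096\}$, contrary to (2.2).

This proves Proposition 7.1, and with it Theorem 1.1. ∎
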